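\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\kil}{\mathsf{k}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\khat}{\widehat{\mathsf{k}}}
\newcommand{\Dhat}{\widehat{D}}
\newcommand{\alg}{\mathsf{A}}
\newcommand{\Jd}{\mathsf{J}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Coalg}{\mathcal{C}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Exps}{\mathcal{E}}
\newcommand{\Step}{\mathbb{S}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Opdag}{\mathcal{O}^{\dagger}}
\newcommand{\Com}{\Delta}
\newcommand{\Cou}{\epsilon}
\newcommand{\QS}{\Delta^{QS}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{tw}[propn]{Theorem}
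\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\newtheorem{fact}[propn]{Fact}
\theoremstyle{definition}
\newtheorem{deft}[propn]{Definition}
\newtheorem{rem}[propn]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Quantum stochastic convolution cocycles\\ without stochastic integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the correspondence, due to Lindsay and Skalski, between quantum stochastic convolution cocycles and their stochastic generators. It covers H\"older continuous cocycles on a coalgebra and Markov-regular, completely positive, contractive cocycles on a $C^*$-hyperbialgebra, with arbitrary noise dimension space. In the latter case the generator is completely positive on the kernel of the counit, so its form is given by Stinespring's theorem; conversely the cocycle is a compression of the direct sum of the convolution powers of a representation. No use is made of quantum stochastic integration, of standard cocycles, or of the cohomology of operator algebras. The description of $^*$-homomorphic cocycles and the Sch\"urmann Reconstruction Theorem follow.
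\end{abstract}

\section{Introduction}

The subject of this paper is the relation between quantum stochastic (QS) convolution cocycles and coalgebraic QS differential equations. These cocycles are families $(l_t)_{t\ge0}$ of maps from a coalgebra to operators on Fock space, satisfying
\[
l_{s+t}=l_s\star(\sigma_s\circ l_t),\qquad l_0=\Cou(\cdot)I .
\]
They were introduced by J.M.\,Lindsay and A.\,Skalski (\cite{LS1}) as a generalisation of quantum L\'evy processes (\cite{Sch}).

The central result of Skalski's thesis \cite{Sk1} identifies the regular cocycles with the solutions of such equations. It has an algebraic form (Theorem 3.4.7 there) and a $C^*$-algebraic form, which also determines the possible generators (Theorem 4.5.3 there). We prove both in full, as Theorems \ref{mainalg} and \ref{mainC}, together with the existence and uniqueness of solutions.

\subsection*{Earlier proofs}

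In the algebraic case \cite{LS1} and \cite{Sk1} construct solutions by iterated QS integration, and treat multiplicativity through an algebra of matrix-sum kernels.

In the $C^*$-algebraic case \cite{Sk1} and \cite{LS2} transfer the problem to standard QS cocycles and quote the structure theorem for those (\cite{LiP}, \cite{LW2}), which rests on the Christensen--Evans theorem (\cite{ChE}). The later direct proof of that structure theorem in \cite{LW3} also uses \cite{ChE}. An extension to multiplier $C^*$-bialgebras, via enveloping von Neumann algebras, is in \cite{LS3}. Skalski gave a derivation of the form of the generator which avoids \cite{ChE} (\cite{Sk1}, \cite{Sk2}). It starts from a cocycle already known to be stochastically generated, and it needs a positivity lemma of \cite{LiP}, an inductive limit over finite-dimensional noise spaces, and the theorems of Ringrose and Christensen on derivations.

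\subsection*{Summary}

Two properties of the counit make this machinery unnecessary.

First, $\Cou$ is a character. On the ideal $\Ker\Cou$ the generator is a limit of compressions of $l_t$, so it is completely positive there. The ideal has codimension one, so Stinespring's theorem describes the generator on the whole algebra.

Secondly, $\Cou$ is the unit for convolution. The part of the generator which is not completely positive is therefore central, and contributes only a scalar factor to the Dyson series. This gives the closed formula $l_t=X_t^*\pi_t(\cdot)X_t$ of Lemma \ref{closed}, in which complete positivity and contractivity are visible.

Several ingredients are borrowed. The semigroup decomposition of cocycles comes from \cite{LW1}. Lemma \ref{diff} condenses Propositions 3.4.4 and 3.4.5 of \cite{Sk1}; a direct method of differentiating cocycles is also given by Lindsay in \cite{Lin}, and we claim no novelty for this step or for the use of the Schwarz inequality to verify its hypothesis. Formula \eqref{wave} is a coalgebraic version of the wave function of a continuous matrix product state (\cite{HCOV}). The operators $X_t$ are of Weyl type; conjugation of L\'evy processes by Weyl operators appears in \cite{Fra} and \cite{Sk1}, and enlarging the noise to absorb a defect is familiar from \cite{GLW}. Conjugate and tensor product coalgebras are used for L\'evy processes in \cite{SSV}.

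\subsection*{Description of the contents}

Section 2 fixes the notation and states the three classical facts used. Section 3 treats the differential equation in both contexts at once. Sections 4 and 5 each begin with the relevant form of the main theorem and end with its consequences for $^*$-homomorphic cocycles. The proof of Theorem \ref{mainC} uses only Lemmas \ref{uniq}, \ref{diff} and \ref{closed}. The dilation theorems and examples of \cite{Sk1} are not discussed.

\section{Preliminaries}

In this section we recall the definitions, following \cite{Sk1}.

\subsection*{General facts and notations}

Scalar products are linear in the second variable, and order symbols refer to $t\to0^+$. For a dense subspace $E$ of a Hilbert space, $\Op(E)$ is the space of operators with domain $E$. Its subspace $\Opdag(E)$ consists of those $T$ whose adjoint is defined on $E$, and $T^\dagger:=T^*|_E$.

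Fix a Hilbert space $\kil$ and a dense subspace $D$. Put $\khat=\bc\oplus\kil$, $\hat c=\binom1c$ and $e_0=\binom10$, and let $\QS$ be the projection of $\khat$ onto $\kil$. The vectors $\hat d$, $d\in D$, span $\Dhat:=\bc\oplus D$. The simplex $\Sigma_n(t):=\{0\le s_1<\dots<s_n<t\}$ has measure $t^n/n!$.

\begin{fact}[\cite{Swe}]\label{FTC}
Every finite subset of a coalgebra lies in a finite-dimensional subcoalgebra.
\end{fact}

\begin{fact}[Stinespring; \cite{Tak}, Theorem IV.3.6]\label{Stine}
A completely positive map $\psi$ from a $C^*$-algebra, unital or not, into $B(\mathsf H)$ has the form $S^*\rho(\cdot)S$, with $(\rho,\Kil)$ a nondegenerate representation and $S\in B(\mathsf H;\Kil)$. If $\psi$ is contractive then $\psi(a)^*\psi(a)\le\psi(a^*a)$.
\end{fact}

\begin{fact}\label{ODE}
In a unital Banach algebra, every norm-continuous one-parameter semigroup is an exponential. For a step function $p$ with values in the algebra, the equation $P_{r,t}=1+\int_r^tP_{r,s}\,p(s)\,ds$ has a unique continuous solution, namely the time-ordered product of the exponentials over the intervals of constancy of $p$. If $q$ is another step function, the solution for $p+q$ starting at time $0$ is the Dyson series
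\begin{equation}\label{Dyson}
\sum_{n\ge0}\int_{\Sigma_n(t)}P_{0,s_1}\,q(s_1)\,P_{s_1,s_2}\cdots q(s_n)\,P_{s_n,t}\;d\mathbf s .
\end{equation}
\end{fact}

\subsection*{Coalgebras and convolution}

Let $\Coalg$ have coproduct $\Com$ and counit $\Cou$, and write $\alpha\star\beta=(\alpha\ot\beta)\circ\Com$. We work in one of two contexts.
\begin{itemize}
\item[(A)] $\Coalg$ is a coalgebra. A \emph{coefficient} is a linear map $\varphi:\Coalg\to\Op(\Dhat)$.
\item[(B)] $\Coalg$ is an operator space coalgebra: $\Com:\Coalg\to\Coalg\ot\Coalg$ (spatial tensor product) and $\Cou$ are complete contractions. Here $D=\kil$, all functionals are required to be bounded, and a \emph{coefficient} is a completely bounded map $\varphi:\Coalg\to B(\khat)$.
\end{itemize}
For maps from $\Coalg$ into Hilbert spaces we need a norm with $\|\alpha\star\beta\|\le\|\alpha\|\|\beta\|$. In (B) take the completely bounded norm, viewing Hilbert spaces as columns. In (A), Fact \ref{FTC} allows us to assume in every calculation that $\Coalg$ has a finite basis $(a_i)$. If $\Com a_i=\sum\nu^i_{jk}a_j\ot a_k$, take $\|\alpha\|=M\max_i\|\alpha(a_i)\|$ with $M=\max_i\sum_{j,k}|\nu^i_{jk}|$. In both contexts the functionals then form a Banach algebra with unit $\Cou$.

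\subsection*{Fock space notations and QS processes}

The symmetric Fock space over $L^2([0,t);\Kil)$ is realised as
\[
\Fock^\Kil_t=\bigoplus_{n\ge0}L^2\big(\Sigma_n(t);\Kil^{\ot n}\big),\qquad
\ve_t(f)(s_1,\dots,s_n)=f(s_1)\ot\cdots\ot f(s_n).
\]
The exponential vectors $\ve_t(f)$ are linearly independent and total, and $\la\ve_t(f),\ve_t(g)\ra=\exp\int_0^t\la f,g\ra$. We write $\Fock=\Fock^\kil_\infty$, $\ve=\ve_\infty$ and $\Omega=\ve(0)$. As usual $\Fock=\Fock_t^\kil\ot\Fock_{[t,\infty)}$, $\Fock^\kil_t$ is viewed as a subspace of $\Fock$, and $\sigma_s$ is the time shift on operators.

Let $\Step_D$ be the set of right-continuous, compactly supported, $D$-valued step functions, and $\Exps_D$ the (dense) span of $\ve(\Step_D)$. Vectors $c\in\kil$ are treated as constant functions. Note that
\begin{equation}\label{expand}
\ve_t(c)=\Omega+c_{[0,t)}+O(t),\qquad\|c_{[0,t)}\|=t^{1/2}\|c\| .
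\end{equation}

A \emph{process} is a weakly measurable family of linear maps $l_t:\Coalg\to\Op(\Exps_D)$ which is adapted: $l_t(a)\ve_t(g)\in\Fock_t^\kil$ and $l_t(a)\ve(g)=l_t(a)\ve_t(g)\ot\ve(g_{[t,\infty)})$. It is determined by the functionals
\[
l^{f,g}_t:=\la\ve_t(f),l_t(\cdot)\ve_t(g)\ra,\qquad f,g\in\Step_D .
\]
Throughout we put
\[
m_t:=l_t-\Cou(\cdot)I .
\]
A process with $l_0=\Cou(\cdot)I$ is \emph{H\"older continuous} if $\|m_t(a)u\|=O(t^{1/2})$ for all $a\in\Coalg$ and $u\in\Exps_D$. By adaptedness this is equivalent to $\|m_t(a)\ve_t(d)\|=O(t^{1/2})$ for all $a\in\Coalg$ and $d\in D$. It has a \emph{H\"older continuous adjoint} if each $l_t(a)$ is in $\Opdag(\Exps_D)$ and the same estimates hold for $m_t(a)^\dagger$.

\begin{deft}
A process $l$ is a \emph{QS convolution cocycle} if, for $s,t\ge0$ and $f,g\in\Step_D$,
\begin{equation}\label{coc}
l_0^{f,g}=\Cou,\qquad l^{f,g}_{s+t}=l^{f,g}_s\star l_t^{f(s+\cdot),\,g(s+\cdot)} .
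\end{equation}
It is \emph{Markov-regular} if $t\mapsto l^{0,0}_t$ is norm continuous.
\end{deft}

In (A), and for completely bounded processes in (B), \eqref{coc} is the operator identity of the Introduction written in matrix elements. It says that each $(l^{c,d}_t)_{t\ge0}$ is a convolution semigroup, and that $l^{f,g}_t$ is the time-ordered product of these semigroups over the intervals of constancy of $(f,g)$.

\section{Coalgebraic QS differential equations}

In this section both contexts are allowed. For a linear map $\varphi:\Coalg\to\Op(\Dhat)$ put
\[
\varphi_{c,d}:=\la\hat c,\varphi(\cdot)\hat d\,\ra+\la c,d\ra\Cou,\qquad c,d\in D .
\]
Given a coefficient $\varphi$, a process $l$ is a \emph{weak solution} of $dl_t=l_t\star\varphi\,d\Lambda_t$, $l_0=\Cou(\cdot)I$, if for all $f,g\in\Step_D$ the identity
\[
\la\ve(f),m_t(\cdot)\ve(g)\ra=\int_0^t\la\ve(f),l_s(\cdot)\ve(g)\ra\star\la\hat f(s),\varphi(\cdot)\hat g(s)\ra\,ds
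\]
holds pointwise on $\Coalg$. Removing the scalar factor $\exp\int_t^\infty\la f,g\ra$ turns this into
\begin{equation}\label{qsde}
l^{f,g}_t=\Cou+\int_0^tl^{f,g}_s\star\varphi_{f(s),g(s)}\,ds .
\end{equation}

\subsection*{Uniqueness of the solution}

\begin{lemma}\label{uniq}
A process $l$ is a weak solution if and only if it is a QS convolution cocycle with $l^{c,d}_t=\exp_\star t\varphi_{c,d}$ for all $c,d\in D$. In particular there is at most one weak solution.
\end{lemma}

\begin{proof}
A solution of \eqref{qsde} is pointwise continuous in $t$. It is therefore locally bounded in norm, by the Banach--Steinhaus Theorem, and so norm continuous, by \eqref{qsde}. By Fact \ref{ODE}, equation \eqref{qsde} thus says exactly that $l_t^{f,g}$ is the time-ordered product of the semigroups $\exp_\star t\varphi_{c,d}$.
\end{proof}

The solution is denoted $l^\varphi$. Since $l^{c,d}_t=e^{t\la c,d\ra}\Cou+\la\ve_t(c),m_t(\cdot)\ve_t(d)\ra$, it determines $\varphi$:
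\begin{equation}\label{gen}
\la\hat c,\varphi(a)\hat d\,\ra=\lim_{t\to0^+}t^{-1}\la\ve_t(c),m_t(a)\ve_t(d)\ra .
\end{equation}

\subsection*{Existence of the solution}

\begin{propn}\label{exist}
For every coefficient $\varphi$ the solution $l^\varphi$ exists, and it satisfies
\begin{equation}\label{first}
m_t(a)\ve_t(d)=\big(\QS\varphi(a)\hat d\,\big)_{[0,t)}+O(t),\qquad a\in\Coalg,\ d\in D .
\end{equation}
In particular it is H\"older continuous.
\end{propn}

\begin{proof}
Put $\alpha_d=\la e_0,\varphi(\cdot)\hat d\,\ra$ and $\beta_d=\QS\varphi(\cdot)\hat d+\Cou(\cdot)d$, so that $\varphi_{c,d}=\alpha_d+\la c,\beta_d(\cdot)\ra$. For $g\in\Step_D$ let $P_{r,t}$ be as in Fact \ref{ODE}, with $p(s)=\alpha_{g(s)}$, and define
\begin{equation}\label{wave}
\big(l_t(a)\ve_t(g)\big)(s_1,\dots,s_n)=\big(P_{0,s_1}\star\beta_{g(s_1)}\star P_{s_1,s_2}\star\cdots\star\beta_{g(s_n)}\star P_{s_n,t}\big)(a)\in\kil^{\ot n}.
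\end{equation}
The convolution product here has norm at most $C^{n+1}$, with $C$ locally uniform in $t$. So \eqref{wave} is a vector in $\Fock^\kil_t$, and adaptedness and linearity extend the definition to $\Exps_D$. The scalar product of \eqref{wave} with $\ve_t(f)$ is the series \eqref{Dyson} with $q(s)=\la f(s),\beta_{g(s)}(\cdot)\ra$. Hence \eqref{qsde} holds.

Now let $g=d$. The component $n=0$ of \eqref{wave} is $\Cou(a)+O(t)$. The component $n=1$ is $\beta_d(a)+O(t)$, uniformly on $[0,t)$. The remaining components have total norm $O(t)$. Subtracting $\Cou(a)\ve_t(d)$ and using \eqref{expand} gives \eqref{first}.
\end{proof}

\begin{rem}
A weak solution is called \emph{strong} in \cite{Sk1} if the integrand $l_t\star\varphi$ is defined and locally square integrable. This is so here. By \eqref{wave}, the maps $l_t(\cdot)\ve(g)$ are bounded in the norm of Section 2, locally uniformly in $t$, and by dominated convergence they are pointwise continuous in $t$. Hence $t\mapsto\big(l_t(\cdot)\ve(g)\star\varphi(\cdot)\zeta\big)(a)$ is continuous for all $\zeta\in\Dhat$ and $a\in\Coalg$.
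\end{rem}

\subsection*{Recovering the coefficient}

Define $W_t:\khat\to\Fock$ by $W_t\binom zc=t^{-1/2}(z\Omega+c_{[0,t)})$. It is isometric on $\kil$, and by \eqref{expand}
\begin{equation}\label{W}
\|t^{-1/2}\ve_t(c)-W_t\hat c\|\to0 .
\end{equation}

\begin{lemma}\label{diff}
Let $l$ be a H\"older continuous QS convolution cocycle with H\"older continuous adjoint, whose semigroups $l^{c,d}$ are norm continuous. Then there is a linear map $\varphi:\Coalg\to\Opdag(\Dhat)$ such that $l^{c,d}_t=\exp_\star t\varphi_{c,d}$ and
\begin{equation}\label{half}
\la\hat c,\varphi(a)\hat d\,\ra=\lim_{t\to0^+}\la W_t\hat c,\,t^{-1/2}m_t(a)\ve_t(d)\ra .
\end{equation}
\end{lemma}

\begin{proof}
The semigroups are exponentials, so the limit on the right of \eqref{gen} exists. Call it $q(c,d)$, for fixed $a$. The vectors $x_t=t^{-1/2}m_t(a)\ve_t(d)$ are bounded as $t\to0^+$, so \eqref{W} gives $q(c,d)=\lim\la W_t\hat c,x_t\ra$. Therefore $\zeta\mapsto\lim\la W_t\zeta,x_t\ra$ is a conjugate linear functional on $\Dhat$. It is bounded on $D$, where $W_t$ is isometric, and hence on $\bc\oplus D$. Thus $q(c,d)=\la\hat c,\eta_d\ra$ for some $\eta_d\in\khat$.

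The same argument for the adjoint gives $q(c,d)=\la\eta'_c,\hat d\,\ra$. As $\Dhat$ is dense, it follows that $\hat d\mapsto\eta_d$ and $\hat c\mapsto\eta'_c$ extend linearly to mutually adjoint operators on $\Dhat$. Let $\varphi(a)$ be the first. It is linear in $a$ and satisfies \eqref{gen}, which says that $\varphi_{c,d}$ generates $l^{c,d}$.
\end{proof}

\section{Algebraic case}

This section is set in context (A).

\subsection*{Stochastically generated convolution cocycles}

\begin{tw}[\cite{Sk1}, Theorem 3.4.7]\label{mainalg}
For a process $l$ on a coalgebra $\Coalg$ the following are equivalent:
\begin{enumerate}
\item $l$ is a H\"older continuous QS convolution cocycle with H\"older continuous adjoint;
\item $l=l^\varphi$ for a linear map $\varphi:\Coalg\to\Opdag(\Dhat)$.
\end{enumerate}
\end{tw}

\begin{proof}
(i)$\Rightarrow$(ii). The semigroups $l^{c,d}$ are pointwise continuous at $0$, so they are norm continuous on each finite-dimensional subcoalgebra. Apply Lemmas \ref{diff} and \ref{uniq}.

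(ii)$\Rightarrow$(i). By Lemma \ref{uniq} and Proposition \ref{exist}, $l$ is a H\"older continuous cocycle. On the conjugate coalgebra $\overline\Coalg$ define $\varphi^\dagger(\bar a)=\varphi(a)^\dagger$. Conjugating \eqref{qsde} and using uniqueness gives $(l^{\varphi^\dagger})^{g,f}_t(\bar a)=\overline{l^{f,g}_t(a)}$. So $l_t(a)^\dagger=l_t^{\varphi^\dagger}(\bar a)$, and this is H\"older continuous too.
\end{proof}

\subsection*{Multiplicativity}

Let $\Alg$ be a unital $^*$-bialgebra. A process on $\Alg$ is \emph{unital and $^*$-homomorphic} if $l_t(1)=I$ and
\[
\la l_t(a)u,l_t(b)v\ra=\la u,l_t(a^*b)v\ra,\qquad a,b\in\Alg,\ u,v\in\Exps_D .
\]
Taking $b=1$ shows that such a process satisfies $l_t(a)^\dagger=l_t(a^*)$. We call $\varphi$ a \emph{structure map} if $\varphi(1)=0$ and, as forms on $\Dhat$,
\begin{equation}\label{struct}
\varphi(a^*b)=\varphi(a)^*\Cou(b)+\overline{\Cou(a)}\varphi(b)+\varphi(a)^*\QS\varphi(b).
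\end{equation}
When the operators $\varphi(a)$ leave $\Dhat$ invariant, reading this entry by entry shows that structure maps are the matrices
\begin{equation}\label{triple}
\varphi=\begin{bmatrix}\gamma&\delta^\dagger\\ \delta&\rho-\Cou(\cdot)I\end{bmatrix},\qquad\delta^\dagger(a):=\la\delta(a^*)|,
\end{equation}
in which $(\gamma,\delta,\rho)$ is a \emph{Sch\"urmann triple}. This means that $\rho$ is a unital $^*$-representation on $D$, and
\[
\delta(ab)=\delta(a)\Cou(b)+\rho(a)\delta(b),\qquad
\gamma(a^*b)=\overline{\gamma(a)}\Cou(b)+\overline{\Cou(a)}\gamma(b)+\la\delta(a),\delta(b)\ra .
\]

\begin{propn}[cf.\ \cite{Sk1}, Theorem 3.5.10]\label{mult}
The cocycle $l=l^\varphi$ is unital and $^*$-homomorphic if and only if $\varphi$ is a structure map.
\end{propn}

\begin{proof}
Evaluation at $1$ is multiplicative for convolution, so $l$ is unital if and only if $\varphi(1)=0$. On the coalgebra $\overline\Alg\odot\Alg$ consider the functionals
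\[
\mu^{f,g}_t(\bar a\ot b)=\la l_t(a)\ve_t(f),l_t(b)\ve_t(g)\ra,\qquad
\kappa^{f,g}_t(\bar a\ot b)=l^{f,g}_t(a^*b).
\]
Both families satisfy \eqref{coc}: the first by the operator form of the cocycle identity, the second because $\bar a\ot b\mapsto a^*b$ is a coalgebra morphism. Their semigroups are continuous. Hence $\mu=\kappa$ if and only if $\mu^{c,d}$ and $\kappa^{c,d}$ have the same derivative at $0$ for all $c,d\in D$. Substituting $l_t=m_t+\Cou(\cdot)I$ and using \eqref{gen} and \eqref{first},
\begin{multline}\label{ito}
\lim_{t\to0^+}t^{-1}(\mu^{c,d}_t-\kappa^{c,d}_t)(\bar a\ot b)=\la\varphi(a)\hat c,\hat d\,\ra\Cou(b)+\overline{\Cou(a)}\la\hat c,\varphi(b)\hat d\,\ra\\
+\la\varphi(a)\hat c,\QS\varphi(b)\hat d\,\ra-\la\hat c,\varphi(a^*b)\hat d\,\ra .
\end{multline}
The vanishing of the right-hand side is \eqref{struct}.
\end{proof}

\subsection*{Quantum L\'evy processes}

A \emph{quantum L\'evy process with generator $\gamma$} is a family $(j_{s,t})_{0\le s\le t}$ of unital $^*$-homomorphisms from $\Alg$ to a $^*$-algebra with state $\omega$. One requires $j_{r,t}=j_{r,s}\star j_{s,t}$, $j_{t,t}=\Cou(\cdot)1$ and $\omega\circ j_{s,t}=\exp_\star(t-s)\gamma$. Increments over disjoint intervals must commute, and $\omega$ must factorise over them.

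\begin{cor}[Sch\"urmann, \cite{Sch}]
Let $\gamma$ be a real functional on $\Alg$ with $\gamma(1)=0$ and $\gamma(a^*a)\ge0$ for $a\in\Ker\Cou$. Then $\gamma$ generates a quantum L\'evy process on a Fock space, in the vacuum state.
\end{cor}

\begin{proof}
Following Sch\"urmann, let $D$ be the quotient of $\Ker\Cou$ by the null space of the form $\gamma(a^*b)$, and put $\rho(a)[b]=[ab]$ and $\delta(a)=[a-\Cou(a)1]$. This is a Sch\"urmann triple. So the associated $l=l^\varphi$ is unital and $^*$-homomorphic, and $l^{0,0}_t=\exp_\star t\gamma$.

It remains to provide an invariant domain. Let $k_{s,t}=\sigma_s\circ l_{t-s}$, and let $\mathcal D$ be the span of the vectors
\[
\big(k_{t_0,t_1}(b_1)\ot\cdots\ot k_{t_{n-1},t_n}(b_n)\big)\ve(g),\qquad0=t_0<\dots<t_n,\quad b_i\in\Alg,\quad g\in\Step_D .
\]
By the cocycle identity and unitality, the partition may be refined and prolonged at will. If $s=t_p$ and $t=t_q$, then Proposition \ref{mult}, applied on each subinterval, shows that the adjoint $k_{s,t}(a^*)^*$ is defined on this vector. It acts by replacing $b_i$ with $a_{(i-p)}b_i$ for $p<i\le q$, in Sweedler's notation. Let $j_{s,t}(a)$ be its restriction to $\mathcal D$. By this rule $\mathcal D$ is invariant, $j_{s,t}$ is unital and multiplicative, and the increment, commutation and factorisation properties hold. Finally $j_{s,t}(a^*)=j_{s,t}(a)^\dagger$, because on each subinterval $\la l_r(a^*b)u,l_r(b')v\ra=\la u,l_r(b^*ab')v\ra=\la l_r(b)u,l_r(ab')v\ra$.
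\end{proof}

\section{$C^*$-algebraic case}

This section is set in context (B). Let $\alg$ be a \emph{$C^*$-hyperbialgebra}, that is, a unital $C^*$-algebra with a unital completely positive coproduct and a counit which is a character. It is a \emph{$C^*$-bialgebra} if $\Com$ is also multiplicative. The ideal $\Jd:=\Ker\Cou$ is a $C^*$-algebra, and $\alg=\Jd\oplus\bc1$ as a vector space. Fix an approximate unit $(u_i)$ of $\Jd$ with $0\le u_i\le1$.

\subsection*{Completely positive and contractive cocycles}

For $\chi\in\khat$ write
\[
G_\chi:=\QS+|e_0\ra\la\chi|+|\chi\ra\la e_0| ,\quad\text{so that}\quad
\la\hat c,G_\chi\hat d\,\ra=\la c,d\ra+\la\hat c,\chi\ra+\la\chi,\hat d\,\ra .
\]
These are exactly the selfadjoint operators on $\khat$ whose lower right corner is $I_\kil$.

For a unital representation $(\rho,\Kil)$ of $\alg$, define $\pi_t:\alg\to B(\Fock^\Kil_t)$ by
\[
\pi_t(a)=\bigoplus_{n\ge0}I_{L^2(\Sigma_n(t))}\ot\rho^{\star n}(a),\qquad\rho^{\star0}:=\Cou .
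\]
Each $\rho^{\star n}$ is unital and completely positive, and therefore so is $\pi_t$. If $\alg$ is a $C^*$-bialgebra then $\pi_t$ is a representation.

\begin{lemma}\label{closed}
Let $\varphi=S^*\rho(\cdot)S-\Cou(\cdot)G_\chi$, where $S\in B(\khat;\Kil)$, and suppose that $\varphi(1)\le0$. Then
\[
X_t\ve_t(g):=\exp\Big(-\int_0^t\la\chi,\hat g(s)\ra\,ds\Big)\,\ve_t(S\hat g)
\]
defines a contraction $X_t:\Fock^\kil_t\to\Fock^\Kil_t$, which is isometric if $\varphi(1)=0$, and
\begin{equation}\label{formula}
l^\varphi_t(a)=X_t^*\pi_t(a)X_t\ot I_{\Fock_{[t,\infty)}} .
\end{equation}
\end{lemma}

\begin{proof}
Put $R=(-\varphi(1))^{1/2}$, so that $S^*S+R^2=G_\chi$. The map $\ve_t(g)\mapsto X_t\ve_t(g)\ot\ve_t(R\hat g)$ preserves scalar products, since
\[
\exp\int_0^t\Big(\la\hat f,G_\chi\hat g\ra-\la\hat f,\chi\ra-\la\chi,\hat g\ra\Big)=\exp\int_0^t\la f,g\ra .
\]
The operator $X_t$ is this isometry followed by $I\ot\la\Omega|$, which proves the first claim.

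Let $p(s)=-\big(\la\hat f(s),\chi\ra+\la\chi,\hat g(s)\ra\big)\Cou$ and $q(s)=\la S\hat f(s),\rho(\cdot)S\hat g(s)\ra$. Then $p(s)+q(s)=\varphi_{f(s),g(s)}$, and by the definition of $\pi_t$
\[
\la X_t\ve_t(f),\pi_t(\cdot)X_t\ve_t(g)\ra=\exp_\star\Big(\int_0^tp\Big)\star\sum_{n\ge0}\int_{\Sigma_n(t)}q(s_1)\star\cdots\star q(s_n)\,d\mathbf s .
\]
As $p$ takes values in $\bc\Cou$, this is the series \eqref{Dyson}. So the right-hand side of \eqref{formula} satisfies \eqref{qsde}.
\end{proof}

\begin{tw}[\cite{Sk1}, Theorem 4.5.3]\label{mainC}
For a process $l$ on a $C^*$-hyperbialgebra $\alg$ the following are equivalent:
\begin{enumerate}
\item $l$ is a Markov-regular, completely positive and contractive QS convolution cocycle;
\item $l=l^\varphi$, where $\varphi(1)\le0$ and $\varphi=\psi-\Cou(\cdot)G_\chi$ for a completely positive map $\psi:\alg\to B(\khat)$ and a vector $\chi\in\khat$;
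\item $l=l^\varphi$, where, for a unital representation $(\rho,\Kil)$, a vector $\xi\in\Kil$ and a contraction $V\in B(\kil;\Kil)$,
\begin{equation}\label{form}
\varphi(a)=S^*\big(\rho(a)-\Cou(a)I\big)S+\Cou(a)\varphi(1),\qquad S=\begin{bmatrix}|\xi\ra&V\end{bmatrix},
\end{equation}
and $\varphi(1)\le0$ has lower right corner $V^*V-I_\kil$.
\end{enumerate}
\end{tw}

\begin{proof}
(iii)$\Rightarrow$(ii). Take $\psi=S^*\rho(\cdot)S$. The operator $S^*S-\varphi(1)$ is selfadjoint with lower right corner $I_\kil$, so it equals some $G_\chi$.

(ii)$\Rightarrow$(i). Write $\psi=S^*\rho(\cdot)S$ by Fact \ref{Stine}. Formula \eqref{formula} shows that $l$ is completely positive and contractive. It is a Markov-regular cocycle by Lemma \ref{uniq}.

(i)$\Rightarrow$(iii). We first check the hypotheses of Lemma \ref{diff}. Markov-regularity gives $\|l^{0,0}_t-\Cou\|=O(t)$. By the Schwarz inequality,
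\[
\|m_t(a)\Omega\|^2\le(l_t^{0,0}-\Cou)\big(a^*a-\overline{\Cou(a)}a-\Cou(a)a^*\big)=O(t).
\]
Now $\|l_t\|\le1$ and $\|\ve_t(c)-\Omega\|=O(t^{1/2})$. It follows that $l$ is H\"older continuous, and that $\|l^{c,d}_t-l^{0,0}_t\|\to0$, so every $l^{c,d}$ is norm continuous. Also $l_t(a)^*=l_t(a^*)$. Lemma \ref{diff} therefore gives a map $\varphi$, with values in $\Opdag(\khat)=B(\khat)$.

The vectors $m_t(a)^*W_t\hat c$ are bounded as $t\to0^+$, by the displayed estimate for $a^*$. So \eqref{W} and \eqref{half} give
\[
\varphi(a)=\lim_{t\to0^+}W_t^*\big(l_t(a)-\Cou(a)I\big)W_t\qquad\text{in the weak operator topology.}
\]
Three properties can be read off from this limit.
\begin{itemize}
\item $\varphi$ is completely positive on $\Jd$.
\item $\varphi(1)\le0$, because $l_t(1)\le I$.
\item The map $\nu(a):=\QS\varphi(a)|_\kil+\Cou(a)I_\kil$ is positive on $\alg$, because $W_t$ is isometric on $\kil$.
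\end{itemize}

Apply Fact \ref{Stine} on $\Jd$. This gives $\varphi|_\Jd=S_0^*\rho_0(\cdot)S_0$, with $(\rho_0,\Kil_0)$ nondegenerate and $S_0=\begin{bmatrix}|\xi_0\ra&V_0\end{bmatrix}$. Extend $\rho_0$ to $\alg$ by $\rho_0(1)=I$. Since $\rho_0(u_i)\to I$ strongly,
\[
V_0^*V_0=\lim_i\nu(u_i)\le\nu(1).
\]
On $\Kil=\Kil_0\oplus\kil$ put
\[
\rho=\rho_0\oplus\Cou(\cdot)I_\kil,\qquad\xi=\binom{\xi_0}{0},\qquad V=\begin{bmatrix}V_0\\ (\nu(1)-V_0^*V_0)^{1/2}\end{bmatrix}.
\]
Then \eqref{form} holds on $\Jd$ and at $1$, hence on $\alg$. Moreover $V^*V-I=\nu(1)-I$ is the lower right corner of $\varphi(1)\le0$, so $V$ is a contraction. By \eqref{form} the map $\varphi$ is completely bounded, and $l=l^\varphi$ by Lemma \ref{uniq}.
\end{proof}

\subsection*{$^*$-homomorphic cocycles}

\begin{cor}[\cite{Sk1}, Section 4.6]\label{hom}
For a process $l$ on a $C^*$-bialgebra $\alg$ the following are equivalent:
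\begin{enumerate}
\item $l$ is a Markov-regular, unital and $^*$-homomorphic QS convolution cocycle;
\item $l=l^\varphi$ for a structure map $\varphi:\alg\to B(\khat)$;
\item $l=l^\varphi$, where $\varphi=S^*(\rho-\Cou(\cdot)I)S$ and $S=\begin{bmatrix}|\xi\ra&I_\kil\end{bmatrix}$, for a unital representation $\rho$ on $\kil$ and a vector $\xi\in\kil$.
\end{enumerate}
Moreover every structure map $\alg\to B(\khat)$, not assumed to be continuous, has the form given in \textup{(iii)}.
\end{cor}

\begin{proof}
(i)$\Rightarrow$(ii). Theorem \ref{mainC} gives $l=l^\varphi$. Then \eqref{gen} gives $\varphi(1)=0$. The computation \eqref{ito} uses only \eqref{gen} and \eqref{first}, and it gives \eqref{struct}.

(ii)$\Rightarrow$(iii) and the last statement. Write a structure map as in \eqref{triple}. For $a\in\Jd$ we have $\gamma(a^*a)=\|\delta(a)\|^2$. So $\gamma$ is positive on $\Jd$, hence bounded there, and so is $\delta$. Let $\xi$ be a weak cluster point of $(\delta(u_i))$. For $a\in\Jd$, the identity $\delta(au_i)=\rho(a)\delta(u_i)$ gives $\delta(a)=\rho(a)\xi$, and then $\gamma(a^*a)=\la\xi,\rho(a^*a)\xi\ra$. Thus the formula in (iii) holds on $\Jd$. It also holds at $1$.

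(iii)$\Rightarrow$(i). Lemma \ref{closed} applies, with $G_\chi=S^*S$ and $\varphi(1)=0$. The isometry $X_t$ sends $\ve_t(g)$ to a nonzero multiple of $\ve_t(g+\xi)$, so it is unitary. By \eqref{formula}, $l_t$ is a unital representation.
\end{proof}

\begin{rem}
The topological reconstruction theorem of \cite{Sk1} follows at once. Let $\gamma$ be a functional on a $C^*$-bialgebra which is positive on $\Jd$ and vanishes at $1$. The GNS construction for $\gamma|_\Jd$ gives $\gamma=\la\xi,(\rho-\Cou(\cdot)I)\xi\ra$, with $\rho$ unital. Corollary \ref{hom} then provides a unital $^*$-homomorphic cocycle with $l^{0,0}_t=\exp_\star t\gamma$.
\end{rem}

\end{document}
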